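\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{defprop}[thm]{Definition-Proposition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[K-unstable Fano manifolds of Picard number one]{K-unstable Fano manifolds of Picard number one with finite automorphism group}
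\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct K-unstable Fano manifolds of Picard number one with finite automorphism group, in dimension $14$ and in every sufficiently large dimension. In large dimension the examples have arbitrarily small delta invariant, they can be chosen non-ruled, and none of their deformations carries a K\"ahler--Ricci soliton.
\end{abstract}

\maketitle

\section{introduction}
Varieties are defined over $\bC$, except in Section \ref{sec ruled}. A {\it Fano manifold} is a smooth projective variety $X$ with $-K_X$ ample, and its {\it index} is the largest integer dividing $-K_X$ in $\Pic(X)$. A {\it deformation} of $X$ is a Fano manifold joined to $X$ by a chain of smooth families of Fano manifolds over connected bases. K-polystability of $X$ is equivalent to the existence of a K\"ahler--Einstein metric \cite{Tia97, Ber16, CDS, Tia15}. The weaker property of K-semistability is equivalent to the inequality $\delta(X)\geq 1$ for the {\it delta invariant} of \cite{FO, BJ}. If it fails, $X$ is called {\it K-unstable}.

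K-unstable manifolds are easy to produce by blowing up, but they are scarce in Picard number one. Tian \cite{Tia97} found Fano threefolds of Picard number one with neither vector fields nor K\"ahler--Einstein metrics, but these are K-semistable. Odaka and Okada \cite{OO} conjectured that Picard number one always implies K-semistability, and this was disproved by Fujita.

\begin{thm}[\cite{Fuj17}]
The del Pezzo manifolds of degree $5$ and dimension $4$ or $5$ are K-unstable.
\end{thm}

Further counterexamples are the non-homogeneous horospherical manifolds of Pasquier \cite{Pas}, see \cite{Del}. Some of them have unstable tangent bundle \cite{Kan}, and Hwang, Kim and Park \cite{HKP} showed that their delta invariants, which are their greatest Ricci lower bounds, can be arbitrarily small. All these manifolds have large automorphism groups. As far as we know, the conjecture of Odaka and Okada has remained open for manifolds with finite automorphism group. We show that it fails for them too.

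\begin{thm}\label{thm main}
For every $\epsilon>0$ there is an integer $n_0$ such that in each dimension $n\geq n_0$ there is a Fano manifold $X$ with the following properties:
\begin{enumerate}
\item $X$ has Picard number one and $\Aut(X)$ is finite;
\item every deformation $X'$ of $X$ satisfies $\delta(X')<\epsilon$;
\item no deformation of $X$ admits a non-trivial $\bC^*$-action.
\end{enumerate}
\end{thm}

The examples are complete intersections in odd symplectic Grassmannians, which belong to Pasquier's list. The divisor that destabilizes such a Grassmannian violates the valuative criterion of \cite{Fuj19, Li} by a wide margin, and it still does so on hypersurfaces whose degree is large enough to exclude vector fields.

\begin{example}
Let $G=\IG(40,81)$ be the variety of $40$-dimensional subspaces of $\bC^{81}$ that are isotropic for an alternating form of rank $80$. Any smooth hypersurface section $X\subset G$ of degree $22$ is a Fano manifold of Picard number one, dimension $859$ and index $20$. Corollary \ref{cor deform} and Proposition \ref{prop hodge} show that $\delta(X)\leq \frac{9}{10}$ and that $\Aut(X)$ is finite.
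\end{example}

If one asks only for K-instability, a double cover gives a much smaller dimension.

\begin{thm}\label{thm 14}
Let $X$ be the double cover of $\IG(4,9)$ branched along a general quadric section. Then $X$ is a Fano manifold of dimension $14$ and Picard number one, $\Aut(X)$ is finite, and $\delta(X)\leq \frac{63}{64}$.
\end{thm}

Horospherical Fano manifolds carry K\"ahler--Ricci solitons \cite{Del}. The manifolds of Theorem \ref{thm main} do not, even after deformation.

\begin{cor}\label{cor flow}
Let $X$ be as in Theorem \ref{thm main} with $\epsilon\leq 1$, and let $X'$ be a deformation of $X$. Then $X'$ carries neither a K\"ahler--Ricci soliton nor an extremal K\"ahler metric. Every solution of the normalized K\"ahler--Ricci flow in $2\pi c_1(X')$ is of type II, that is, its curvature is unbounded.
\end{cor}

Type II solutions on Fano manifolds of higher Picard number were found by Li, Tian and Zhu \cite{LTZ} and by Miao and Tian \cite{MT}. Our deduction of Corollary \ref{cor flow} follows \cite{MT}.

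It was conjectured in \cite{CPPZ} that a Fano variety without anticanonically polar cylinders is K-polystable, and singular surfaces violating this were found in \cite{KKW}. A variety containing a cylinder is ruled, so the next result gives smooth counterexamples of Picard number one. It is proved by Koll\'ar's method \cite{Kol95}.

\begin{thm}\label{thm ruled}
The manifold $X$ in Theorem \ref{thm main} can be chosen to be non-ruled.
\end{thm}

We do not know whether $14$ is the smallest possible dimension; no example is expected in dimension $3$, see \cite{XZ}. Our construction gives nothing in index $1$ or $2$, and in particular it leaves the following open.

\begin{ques}
Is every Fano manifold $X$ with $\Pic(X)=\bZ K_X$ K-semistable?
\end{ques}

\section{Preliminaries}
When no confusion can arise, a divisor and its pull-backs are denoted by the same letter.

\begin{definition}[\cite{FO, BJ}]
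Let $X$ be a Fano manifold of dimension $n$, let $\sigma:\tilde X\to X$ be a projective birational morphism with $\tilde X$ smooth, and let $F\subset \tilde X$ be a prime divisor. Put
$$
A(F):=1+\mult_F(K_{\tilde X}-\sigma^*K_X),\qquad
S(F):=\frac{1}{(-K_X)^n}\int_0^\infty\vol(-\sigma^*K_X-xF)\,\mathrm{d}x.
$$
The {\it delta invariant} is $\delta(X):=\inf A(F)/S(F)$, the infimum being over all such $F$.
\end{definition}

The following is all that we need to know about K-semistability itself.

\begin{defprop}[\cite{Fuj19, Li}]
A Fano manifold $X$ is {\it K-semistable} if and only if $\delta(X)\geq 1$.
\end{defprop}

\begin{thm}[\cite{BL}]\label{thm lsc}
Let $\mathcal{X}\to T$ be a smooth projective family of Fano manifolds over a smooth variety. For every real number $\delta_0$, the set of $t\in T$ with $\delta(\mathcal{X}_t)>\delta_0$ is Zariski open.
\end{thm}

\begin{definition}[\cite{Mih}]
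Let $3\leq k\leq m$. Let $V$ be a vector space of dimension $2m+1$ with an alternating form $\omega$ of rank $2m$, and let $\bC e$ be the kernel of $\omega$. The {\it odd symplectic Grassmannian} $G=\IG(k,2m+1)\subset \Gr(k,V)$ is the zero scheme of $\omega$, viewed as a section of $\bigwedge^2\mathcal{U}^*$, where $\mathcal{U}$ is the tautological subbundle. We write $H$ for the Pl\"ucker class and put
$$
a:=2(m-k+1),\qquad r:=a+k,\qquad N:=ak+\binom{k}{2}=\binom{r}{2}-\binom{a}{2}.
$$
\end{definition}

Any integer $k\geq 3$ and any even integer $a\geq 2$ occur for a unique $m$.

\begin{thm}[\cite{Mih, Pas, PP}]\label{thm G}
The variety $G$ is a Fano manifold of dimension $N$ with $\Pic(G)=\bZ H$ and $-K_G=rH$. Moreover, $h^0(G,T_G)=(m+1)(2m+1)$ and $H^1(G,T_G)=0$.
\end{thm}

Let $W:=V/\bC e$, which is a symplectic vector space, and let
$$
Z:=\{U\in G\mid e\in U\}\cong \IG(k-1,W).
$$
This is a smooth subvariety of codimension $a$ in $G$. We also put
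$$
s(a,k):=\prod_{j=0}^{k-1}\frac{a+2j}{a+2j+1}.
$$
Applying $\big(\frac{x}{x+1}\big)^2\geq \frac{x-1}{x+1}$ to each factor gives a telescoping product, so
\begin{equation}\label{eq s}
s(a,k)^2\geq \frac{a-1}{a+2k-1}\geq \frac{a}{4r}.
\end{equation}

\section{Proof of main theorem}
We begin with a computation on $G$. It is equivalent to the barycenter computation of \cite{HKP}, and we give a proof in the form that we need.

\begin{prop}\label{prop volume}
Let $\tilde G\to G$ be the blow-up along $Z$, with exceptional divisor $E$. Then $M:=H-E$ is nef, and
$$
\int_0^1(H-tE)^N\,\mathrm{d}t=s(a,k)\cdot H^N.
$$
\end{prop}
\begin{proof}
The Pl\"ucker coordinates in $\bigwedge^kW^*\subset \bigwedge^kV^*$ cut out $\Gr(k-1,W)\subset \Gr(k,V)$ as a scheme. The zero scheme of $\omega$ on $\Gr(k-1,W)$ is $Z$. Hence these coordinates cut out $Z$ in $G$ as a scheme. They define the rational map
$$
G\dashrightarrow \IG(k,W),\qquad U\mapsto (U+\bC e)/\bC e.
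$$
So $\tilde G$ is the closure of the graph of this map, and $M$ is the pull-back of the Pl\"ucker class of $\IG(k,W)$. In particular $M$ is nef, and $M^N=0$ because $\dim \IG(k,W)=N-k$.

Consider the pairs $(U,U')$ such that $U'\in \IG(k,W)$ and $U$ is a hyperplane in the preimage of $U'$ in $V$. They form a $\bP^k$-bundle over $\IG(k,W)$, which contains $\tilde G$ and hence equals it. Therefore $E$ is the variety of isotropic flags $U/\bC e\subset U'$ of dimensions $(k-1,k)$ in $W$. In the usual notation for the root system $C_m$, the class $(H-tE)|_E=((1-t)H+tM)|_E$ corresponds to the weight
$$
\lambda=\varepsilon_1+\dots+\varepsilon_{k-1}+t\varepsilon_k.
$$
By the Weyl dimension formula, its top self-intersection is a positive constant times $\prod_\beta\langle\lambda,\beta^\vee\rangle$, where $\beta$ runs over the positive roots outside the Levi subgroup. The factors depending on $t$ come from $\varepsilon_j\pm\varepsilon_k$ with $j<k$, from $\varepsilon_k\pm\varepsilon_j$ with $j>k$, and from $2\varepsilon_k$. Thus, for a constant $C>0$,
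$$
-\frac{\mathrm{d}}{\mathrm{d}t}(H-tE)^N=N\,E\cdot(H-tE)^{N-1}=C\,t^{a-1}(1-t^2)^{k-1}.
$$
Since $M^N=0$, integration by parts gives
$$
\frac{1}{H^N}\int_0^1(H-tE)^N\,\mathrm{d}t
=\frac{\int_0^1t^{a}(1-t^2)^{k-1}\,\mathrm{d}t}{\int_0^1t^{a-1}(1-t^2)^{k-1}\,\mathrm{d}t}
=\frac{\mathrm{B}(\frac{a+1}{2},k)}{\mathrm{B}(\frac{a}{2},k)}=s(a,k),
$$
where $\mathrm{B}$ is the beta function.
\end{proof}

Now let $X\subset G$ be a smooth complete intersection of divisors in $|d_1H|,\dots,|d_cH|$, and assume that
\begin{equation}\label{eq index}
i:=r-(d_1+\dots+d_c)>0.
\end{equation}
Then $n:=\dim X\geq N-r+1\geq 2a+1$, since $k\geq 3$. By the Lefschetz theorem and adjunction, $\Pic(X)=\bZ H$ and $-K_X=iH$.

\begin{prop}\label{prop main}
If $X$ meets $Z$ transversally, then
$$
\delta(X)\leq \frac{a}{i\cdot s(a,k)}.
$$
\end{prop}
\begin{proof}
The intersection $X\cap Z$ is smooth of codimension $a$ in $X$. It is connected, being a complete intersection of positive dimension of ample divisors in $Z$. The blow-up $\tilde X$ of $X$ along $X\cap Z$ is the preimage of $X$ in $\tilde G$. Its exceptional divisor is the prime divisor $F=E|_{\tilde X}$, and $A(F)=a$.

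For $0\leq j\leq N$, put $b_j:=(H^{N-j}\cdot M^j)/H^N$. As $H$ and $M$ are nef and $H-M=E$ is effective, we have $b_0\geq b_1\geq\dots\geq b_N$. Expanding $H-tE=(1-t)H+tM$ and using $\binom{p}{j}\int_0^1t^j(1-t)^{p-j}\,\mathrm{d}t=\frac{1}{p+1}$, we find
$$
\frac{1}{H^N}\int_0^1H^{N-p}\cdot(H-tE)^p\,\mathrm{d}t=\frac{b_0+\dots+b_p}{p+1}
$$
for $0\leq p\leq N$. The class of $\tilde X$ is a multiple of $H^{N-n}$, and $H-tF$ is nef on $\tilde X$ for $0\leq t\leq 1$. Hence
\begin{align*}
\frac{S(F)}{i}={}&\frac{1}{(H|_X)^n}\int_0^\infty\vol_{\tilde X}(H-tF)\,\mathrm{d}t\\
\geq{}&\frac{1}{H^N}\int_0^1H^{N-n}\cdot(H-tE)^n\,\mathrm{d}t\\
={}&\frac{b_0+\dots+b_n}{n+1}\geq \frac{b_0+\dots+b_N}{N+1}=s(a,k),
\end{align*}
where the last equality is Proposition \ref{prop volume}. We conclude by $\delta(X)\leq A(F)/S(F)$.
\end{proof}

\begin{cor}\label{cor deform}
Let $X\subset G$ be any smooth complete intersection satisfying \eqref{eq index}. Then every deformation $X'$ of $X$ satisfies
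$$
\delta(X')\leq \delta_0:=\frac{a}{i\cdot s(a,k)}.
$$
\end{cor}
\begin{proof}
Smooth complete intersections of the same multidegree are deformations of each other, so we may assume that $X$ is transversal to $Z$. Call a Fano manifold {\it good} if $\delta\leq \delta_0$ holds for it and for all its sufficiently small deformations.

We first show that $X$ is good. The $p$-th term of the Koszul resolution of $\OO_X$ is the sum of the sheaves $\OO_G(-d_IH)$, where $I\subset\{1,\dots,c\}$ has $p$ elements and $d_I=\sum_{j\in I}d_j<r$. For $p\geq 1$, Serre duality and Akizuki--Nakano vanishing give
$$
H^{p+1}(G,T_G(-d_IH))\cong H^{N-p-1}(G,\Omega^1_G((d_I-r)H))^*=0.
$$
Together with $H^1(G,T_G)=0$, this implies $H^1(X,T_G|_X)=0$. Hence the map
$$
\bigoplus_{j=1}^c H^0(X,d_jH)=H^0(X,\mathcal{N}_{X/G})\to H^1(X,T_X)
$$
is surjective. By Kodaira vanishing, line bundles on $G$ have no cohomology in degrees $1,\dots,N-1$, so $H^0(G,d_jH)\to H^0(X,d_jH)$ is also surjective. The family of smooth complete intersections therefore has surjective Kodaira--Spencer map at $X$, and is complete there. So small deformations of $X$ are complete intersections transversal to $Z$, and $X$ is good by Proposition \ref{prop main}.

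Next, let $X'\subset\bP$ be any Fano manifold, embedded in a projective space. Kodaira--Akizuki--Nakano vanishing and the Euler sequence give $H^2(X',T_{X'})=0$ and $H^1(X',T_{\bP}|_{X'})=0$. Hence a neighbourhood of $[X']$ in the Hilbert scheme is a smooth irreducible variety $T$, carrying a family of Fano manifolds that is complete at every point. If one fibre is good, then $\delta\leq\delta_0$ on a non-empty Euclidean open subset of $T$. By Theorem \ref{thm lsc} the same holds on all of $T$, so every fibre is good. Thus goodness is locally constant in families of Fano manifolds, and every deformation of $X$ is good.
\end{proof}

It remains to control the automorphisms.

\begin{prop}\label{prop hodge}
Let $Y$ be a projective manifold of dimension $n+1\geq 4$ with a very ample divisor $H$ such that $-K_Y=(i+d)H$, where $d>i\geq 3$ and $d\geq 5$. Let $X\in|dH|$ be smooth. Then $H^0(X,T_X)=0$ and $H^1(X,\Omega^{n-1}_X)\neq 0$.
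\end{prop}
\begin{proof}
Since $H$ is very ample, $\Omega^1_Y(2H)$ is globally generated. So $\bigwedge^pT_Y$ is a subbundle of a sum of copies of $\OO_Y(2pH)$. In particular, neither $T_Y(-iH)|_X$ nor $(\bigwedge^2T_Y)(-dH)|_X$ has a non-zero section.

We have $K_X=-iH$, hence $\Omega_X^{n-1}\cong T_X(-iH)$. Similarly $\Omega_Y^{n-1}(iH)\cong(\bigwedge^2T_Y)(-dH)$. The conormal sequence therefore gives an exact sequence
$$
0\to \Omega_X^{n-2}((i-d)H)\to \big(\textstyle\bigwedge^2T_Y\big)(-dH)|_X\to T_X\to 0.
$$
As $i<d$, the first term has $H^1=0$ by Akizuki--Nakano vanishing. Hence $H^0(X,T_X)=0$. Finally, the normal sequence twisted by $K_X$ is
$$
0\to \Omega_X^{n-1}\to T_Y(-iH)|_X\to \OO_X((d-i)H)\to 0,
$$
so the non-zero space $H^0(X,(d-i)H)$ injects into $H^1(X,\Omega_X^{n-1})$.
\end{proof}

The hypotheses of the next proposition are invariant under deformation. The proof compares weights at fixed points, a standard technique for which we refer to \cite{RW}.

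\begin{prop}\label{prop torus}
Let $X$ be a Fano manifold of Picard number one and dimension $n\geq 3$ with $h^{n-1,1}(X)\neq 0$. Then $X$ admits no non-trivial $\bC^*$-action.
\end{prop}
\begin{proof}
Write $-K_X=iH$, where $H$ is the ample generator of $\Pic(X)$. The assumption on $h^{n-1,1}$ excludes $\bP^n$ and the quadric, so $i\leq n-1$ by \cite{KO}.

Suppose that $\bC^*$ acts non-trivially. For a component $P$ of the fixed locus, let $\nu^+(P)$ and $\nu^-(P)$ be the numbers of positive and negative weights on its normal bundle. By \cite{BB, CS},
$$
h^{p,q}(X)=\sum_P h^{p-\nu^+(P),\,q-\nu^+(P)}(P).
$$
Take a component $P$ that contributes to $h^{n-1,1}(X)$. Then $\nu^+(P)\leq 1$. Also $n-1-\nu^+(P)\leq \dim P$, which means $\nu^-(P)\leq 1$. If $P$ were a divisor, then a non-zero vector field would vanish on an ample divisor, and $X\cong\bP^n$ by \cite{Wah}. So $\nu^+(P)=\nu^-(P)=1$. Denote the normal weights of $P$ by $w^+>0$ and $-w^-<0$.

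Let $D^+$ (resp. $D^-$) be the closure of the set of $x\in X$ such that $tx$ tends to a point of $P$ as $t\to 0$ (resp. $t\to\infty$). By \cite{BB}, these are invariant prime divisors which are smooth along $P$, and their normal bundles have weights $-w^-$ and $w^+$ along $P$, respectively. Both are positive multiples of $H$.

For a linearized line bundle $L$ and a fixed component $Q$, let $\mu_L(Q)$ be the negative of the weight on the fibres of $L|_Q$. Differences of values of $\mu_L$ are additive in $L$ and independent of the linearization. Let $Q_0$ and $Q_\infty$ be the components containing the limits of a general point as $t\to 0$ and $t\to\infty$. Embedding $X$ equivariantly by a multiple of $H$ and diagonalizing the action, we see that
$$
\mu_H(Q_0)<\mu_H(P)<\mu_H(Q_\infty),
$$
and that $\mu_H\geq\mu_H(P)$ at the fixed points of $D^+$, while $\mu_H\leq \mu_H(P)$ at those of $D^-$. Hence $D^+\cap Q_0=D^-\cap Q_\infty=\emptyset$. Since $D^\pm$ are ample, $Q_0$ and $Q_\infty$ are points.

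For the natural linearization of $\OO_X(D^+)$ we have $\mu_{D^+}(Q_0)=0$ and $\mu_{D^+}(P)=w^-$. Thus $\mu_H(P)-\mu_H(Q_0)\leq w^-$. In the same way $\mu_H(Q_\infty)-\mu_H(P)\leq w^+$, and therefore
\begin{equation}\label{eq weight}
\mu_{-K_X}(Q_\infty)-\mu_{-K_X}(Q_0)\leq i(w^++w^-).
\end{equation}

A general orbit is disjoint from $D^-$, but its closure meets this ample divisor. Hence $Q_0\in D^-$. The subgroup of order $w^-$ of $\bC^*$ acts trivially on the tangent spaces of $D^-$ along $P$, so it fixes $D^-$ pointwise. It follows that at least $n-1$ of the $n$ positive weights on $T_{Q_0}X$ are divisible by $w^-$. Thus $-\mu_{-K_X}(Q_0)>(n-1)w^-$. By symmetry, $\mu_{-K_X}(Q_\infty)>(n-1)w^+$. Now \eqref{eq weight} gives $i>n-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $n$ be large, and let $r$ be the least positive integer with $\binom{r}{2}\geq n+2$. Then $u:=\binom{r}{2}-n-1$ satisfies $1\leq u\leq r-1$. Let $a\geq 2$ be the largest even integer with $\binom{a}{2}\leq u$, and put $l:=u-\binom{a}{2}$ and $k:=r-a$. Then
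$$
a\leq \sqrt{2r}+1,\qquad 0\leq l\leq 2a,\qquad N-l=n+1.
$$
Let $G$ be the odd symplectic Grassmannian with these values of $a$ and $k$, and let $Y\subset G$ be a general linear section of codimension $l$. Let $d$ be the least even integer greater than $\frac{2}{3}(r-l)$, and let $X\subset Y$ be a smooth member of $|dH|$. Then $X$ is a Fano manifold of dimension $n$ and Picard number one, whose index $i=r-l-d$ satisfies
$$
\frac{r-l}{3}-2\leq i<\frac{r-l}{3}<d.
$$
For large $n$, Proposition \ref{prop hodge} applies. So the linear algebraic group $\Aut(X)$ is finite, which is (1). Moreover, every deformation of $X$ has Picard number one and $h^{n-1,1}\neq 0$, so (3) follows from Proposition \ref{prop torus}. Finally, by Corollary \ref{cor deform} and \eqref{eq s}, every deformation $X'$ satisfies
$$
\delta(X')\leq \frac{2\sqrt{ar}}{i}=O(r^{-1/4})=O(n^{-1/8}),
$$
which gives (2).
\end{proof}

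\begin{proof}[Proof of Corollary \ref{cor flow}]
The holomorphic vector field of a soliton or of an extremal metric has Killing imaginary part, so it lies in the Lie algebra of an algebraic torus in $\Aut(X')$. It vanishes by Theorem \ref{thm main}(3). As $b_2(X')=1$, in both cases the metric is then K\"ahler--Einstein, which is impossible since $\delta(X')<1$.

Suppose that a solution of the flow has bounded curvature. By Perelman's estimates (see \cite{ST}), along a sequence of times it converges in the Cheeger--Gromov sense, together with the complex structure, to a K\"ahler--Ricci soliton on a Fano manifold $X_\infty$. By Kuranishi's theorem, $X'$ is a small deformation of $X_\infty$. So $X_\infty$ is a deformation of $X$, contradicting the first part.
\end{proof}

\section{Double covers}
Finite covers are often used to produce K-stable examples, see for instance \cite{Der}. Here we use one to pull back a destabilizing divisor. In this section $G=\IG(4,9)$, so $k=m=4$, $a=2$, $r=6$ and $N=14$.

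\begin{proof}[Proof of Theorem \ref{thm 14}]
Let $\pi:X\to G$ be the double cover branched along a general $B\in|2H|$. Then $-K_X=5\pi^*H$. The ramification divisor is ample and isomorphic to $B$, so $\Pic(X)\cong\Pic(B)\cong\bZ$ by the Lefschetz theorem.

Since $B$ is transversal to $Z$, the preimage $\pi^{-1}(Z)$ is smooth and irreducible of codimension $2$. The blow-up of $X$ along it is the double cover $X\times_G\tilde G$ of $\tilde G$, and the exceptional divisor $F$ is the pull-back of $E$. By Proposition \ref{prop volume},
$$
S(F)\geq 5\cdot s(2,4)=5\cdot\frac{128}{315}=\frac{128}{63}.
$$
As $A(F)=2$, we get $\delta(X)\leq\frac{63}{64}$.

It remains to show that $H^0(X,T_X)=0$. The covering involution gives the decomposition
$$
\pi_*T_X\cong T_G(-\log B)\oplus T_G(-H).
$$
The second summand has no sections by \cite{Wah}, because $G$ is not a projective space. So we have to show that no non-zero vector field on $G$ is tangent to $B$.

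Let $\xi$ be a non-zero vector field, and lift it to $\OO_G(H)$. If $\xi$ is tangent to $B$, then the equation of $B$ is an eigenvector of $\xi$ in $H^0(G,2H)$. Choose $\ell\in H^0(G,H)$ whose divisor is prime and not invariant under the flow of $\xi$. Every component of an invariant divisor is invariant, so the subspace $\ell\cdot H^0(G,H)$ contains no eigenvector. Thus each of the finitely many eigenspaces of $\xi$ has codimension at least $h^0(G,H)$. We have $h^0(G,H)\geq 48$, since the cone over $Z\cong\IG(3,8)$ already spans a space of dimension $\binom{8}{3}-8=48$. By Theorem \ref{thm G}, $[\xi]$ varies in a projective space of dimension $44$. Hence a general element of $H^0(G,2H)$ is not an eigenvector of any $\xi\neq 0$.
\end{proof}

\section{Non-ruled examples}\label{sec ruled}
Theorem \ref{thm ruled} rests on the following two results, due to Koll\'ar and to Matsusaka.

\begin{thm}[{\cite{Kol95}, \cite[V.5.7 and V.5.11]{Kol96}}]\label{thm Kollar}
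Let $D$ be a smooth projective variety of dimension at least $3$ over an algebraically closed field of characteristic $2$. Let $L$ be a line bundle such that $K_D\otimes L^2$ is ample, and let $\Lambda\subset H^0(D,L^2)$ be a subspace that surjects onto $L^2\otimes\OO_D/\mathfrak{m}_x^4$ for every closed point $x$. Then, for general $f\in \Lambda$, the double cover $y^2=f$ of $D$ is integral and not separably uniruled. In particular, it is not ruled.
\end{thm}

\begin{thm}[{cf. \cite[IV.1.8]{Kol96}}]\label{thm Matsusaka}
In a flat projective family with geometrically integral fibres over an excellent base, the points with geometrically ruled fibre form a countable union of closed subsets.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm ruled}]
Keep the notation of the proof of Theorem \ref{thm main}, so that $d$ is even and $\frac{3}{2}d>r-l$. We use the degeneration of a hypersurface to a double cover employed in \cite{Kol95}.

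Let $R$ be the ring of Witt vectors of $\overline{\mathbb{F}}_2$. The standard alternating form of rank $2m$ on $R^{2m+1}$ defines a model $G_R$ of $G$. It is smooth over $R$. Indeed, for an isotropic subspace $U$ over any field, the image $J$ of $V/U\to U^*$ has codimension at most one. The differential $\Hom(U,V/U)\to\bigwedge^2U^*$ of the section $\omega$ has image $J\wedge U^*$, so it is surjective.

Choose $l$ linear forms and a form $g$ of degree $d/2$ in the Pl\"ucker coordinates, with coefficients in $R$ and with general reductions modulo $2$. The linear forms cut out a smooth $R$-scheme $Y_R\subset G_R$, and $g$ cuts out a smooth divisor $D$ of dimension $n$ in its special fibre. Put $L:=\OO(\frac{d}{2}H)$. By adjunction,
$$
K_D\otimes L^2\cong\OO_D\big((\tfrac{3}{2}d-r+l)H\big),
$$
which is ample. Since $d\geq 3$, Theorem \ref{thm Kollar} applies to the space $\Lambda$ of restrictions of forms of degree $d$.

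Let $f$ be a form of degree $d$ over $R$ with general reduction. In the total space of $L$ over $Y_R$, consider the subscheme
$$
\mathcal{X}:=(y^2=f,\ g=2y).
$$
It is projective over $R$. It is flat, because it is cut out by two equations in a smooth $R$-scheme and both fibres have codimension two. Its special fibre is the double cover of Theorem \ref{thm Kollar}, which is integral and not ruled. Hence its geometric generic fibre, the hypersurface $g^2=4f$, is integral, and it is not ruled by Theorem \ref{thm Matsusaka}.

Embedding the fraction field of $R$ into $\bC$, we obtain a non-ruled integral complete intersection of multidegree $(1,\dots,1,d)$ in $G$. By Theorem \ref{thm Matsusaka} again, a very general complete intersection of this multidegree is not ruled. We take it as $X$ in the proof of Theorem \ref{thm main}.
\end{proof}

\end{document}
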